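# Nonlinear instability of linearly stable discrete vortices in hexagonal and honeycomb lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three vortices of the cubic discrete nonlinear Schrödinger equation that are linearly stable near the anti-continuum limit. These are the three-site vortex of charge $S=1$ on the hexagonal lattice, and the six-site vortex of charge $S=2$ on the hexagonal and honeycomb lattices. We prove that they are nonlinearly unstable. On the hexagonal lattice this holds for all small couplings outside a countable set. On the honeycomb lattice it holds outside a set of density zero at the origin. The cause is a combination tone of two internal modes, of order about $(3\varepsilon)^{-1/2}$, that falls in the phonon band. No Fermi golden rule hypothesis is made: the required non-vanishing follows from a congruence modulo 3. We also find the propagation distance over which the instability develops.

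## I. Introduction

Waveguide arrays and optically induced lattices with non-square geometry support vortices whose stability differs from that on the square lattice. Law *et al.* [1] classified the basic three-site and six-site states of the discrete nonlinear Schrödinger (DNLS) equation on hexagonal and honeycomb lattices, using the anti-continuum method of [2,3]. They found that the three-site vortex with $S=1$ and the six-site vortex with $S=2$ are linearly stable at small coupling $\varepsilon$. Related results were later obtained for continuum models [4], Klein–Gordon lattices [5] and anisotropic lattices [6].

Linear stability does not settle the matter, because the internal modes of these vortices have negative energy. Such a mode grows if it can radiate through the nonlinear Fermi golden rule [7,8]. For continuum equations, Cuccagna [9] and Cuccagna and Maeda [10] proved instability by this mechanism, assuming spectral hypotheses and the non-vanishing of the golden rule coefficients. For lattices, it was derived by multiple scales and observed numerically for resonant second harmonics [11,12]. On a lattice the phonon band is bounded and may be missed altogether, and some excited states that are not trapped by the energy are stable [13].

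Near the anti-continuum limit the internal frequencies have size $\sqrt\varepsilon$, while the band lies near $1$ and has width $O(\varepsilon)$. The harmonics of a single mode therefore miss the band for most $\varepsilon$. To our knowledge the nonlinear stability of the vortices of [1] has remained open. Our findings are as follows.

- Each vortex has two internal frequencies with $1/\omega_--1/\omega_+=1+O(\varepsilon)$. As a result, some combination $k_+\omega_++k_-\omega_-$ with $k_\pm\ge0$ lies in the band for *every* small $\varepsilon$.
- The golden rule coefficient of this combination vanishes for at most countably many $\varepsilon$, provided $k_-\not\equiv2\pmod 3$. This holds at arbitrarily high order.
- The vortices are orbitally unstable for the couplings described in the abstract. Suitable perturbations of size $\eta$ escape after a distance of order $\eta^{-2(n-1)}$, where $n\approx(3\varepsilon)^{-1/2}$.

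Section II states the theorem and derives a normal form. Section III treats the resonances in both geometries, Section IV proves the instability, and Section V concludes.

## II. Theoretical Analysis

We consider
$$i\dot u=-\varepsilon\Delta u-|u|^2u,\qquad (\Delta u)(x)=\sum_{x'\sim x}u(x')-d\,u(x).\tag{1}$$
The dot denotes the derivative in the propagation distance $z$. The number of neighbors is $d=6$ on the hexagonal (triangular) lattice and $d=3$ on the honeycomb lattice. Let $M=\{x_j\}$ be a contour, numbered consecutively and excited with phases $\varpi^j$, where $\varpi=e^{2\pi i/3}$. We treat three cases:

- **(a)** an elementary triangle of the hexagonal lattice ($S=1$);
- **(b)** the six neighbors of a site of the hexagonal lattice ($S=2$);
- **(c)** an elementary hexagon of the honeycomb lattice ($S=2$).

We write $|x|$ for the graph distance from $x$ to $M$, $\langle f,g\rangle=\sum\bar fg$, and $\mathcal S$ for the rapidly decreasing sequences.

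With $u=e^{iz}\psi$, Eq. (1) becomes
$$i\dot\psi=\partial K/\partial\bar\psi,\qquad K=\langle\psi,(1-\varepsilon\Delta)\psi\rangle-\tfrac12\|\psi\|_4^4 .$$
Let $T$ be the rotation taking $x_j$ to $x_{j+1}$. Consider functions with $\psi(Tx)=\varpi\psi(x)$ on which the reflection fixing $x_0$ acts as complex conjugation. In this class, the stationary equation at $\varepsilon=0$ has linearization $-2$ on $M$ and $1$ elsewhere. The implicit function theorem gives the vortex $\phi$, analytic in $\varepsilon$, with $\phi(x_j)=\varpi^j(1+O(\varepsilon))$. A Neumann series off $M$ gives $|\phi(x)|\lesssim(C\varepsilon)^{|x|}$.

Put $\operatorname{dist}(u)=\inf_\theta\|u-e^{i\theta}\phi\|_2$. Let $n$ be the least integer with $n\omega_+>1$, where $\omega_+$ is defined in Lemma 1. Then $n=(3\varepsilon)^{-1/2}+O(1)$.

**Theorem.** *In each of the cases (a)–(c) there are $\varepsilon_0>0$ and a set $\mathcal E\subset(0,\varepsilon_0)$ with the following properties.*

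1. *The vortex is spectrally stable for every $\varepsilon\in(0,\varepsilon_0)$.*
2. *In cases (a) and (b), $\mathcal E$ is countable. In case (c), $\mathcal E\cap(0,\varepsilon)$ has measure $O(\varepsilon^2)$.*
3. *For $\varepsilon\in(0,\varepsilon_0)\setminus\mathcal E$ the vortex is orbitally unstable in $\ell^2$. More precisely, there are $\delta_0>0$ and solutions with arbitrarily small $\eta=\operatorname{dist}(u(0))$ for which $\operatorname{dist}(u(z))$ first reaches $\delta_0$ at $z\asymp\eta^{-2(n-1)}$.*

The number $\delta_0$ and the constants in part 3 depend on $\varepsilon$. Part 1 is the conclusion of [1], which we recover along the way.

### A. Linearization

Fix the power $P=\|\phi\|_2^2$ and write
$$\psi(x_j)=\varpi^j\sqrt{\rho_j}\,e^{i(\theta+q_j)},\qquad \psi=e^{i\theta}(\phi+v)\ \text{ off }M,$$
$$\rho_j=\frac{P-\|\phi+v\|^2_{\ell^2(M^c)}}{|M|}+p_j,\qquad \sum q_j=\sum p_j=0 .$$
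Then $(q,p,v)$ are canonical coordinates for the dynamics modulo $\theta$. With $\nu=\|v\|_2^2$,
$$K=K(\phi)+\langle v,(1-\varepsilon\Delta_D)v\rangle-\tfrac12\|v\|_4^4+F(q,p,\nu,v).\tag{2}$$
Here $\Delta_D$ is the Laplacian on $M^c$ with zero values on $M$.

The function $F$ is *localized*. By this we mean that, with $\nu$ treated as an independent variable, it is analytic near $0$ for $v\in\ell^6$, and the kernels of its Taylor coefficients decrease rapidly in all their arguments. Since $\phi$ is a critical point of $K$, the function $F$ has no linear terms, not even in $\nu$.

**Lemma 1.** *For small $\varepsilon$, a linear canonical change of variables, equal to the identity plus an $O(\varepsilon)$ localized map, brings the quadratic part of $K$ to the form $Q(q,p)+\langle v,hv\rangle$. Here $Q$ is negative definite and*
$$h=1-\varepsilon\Delta_D+\varepsilon^2B\ge1,$$
*with $B$ Hermitian, analytic in $\varepsilon$, and with kernel $O(e^{-|x|-|x'|})$. The internal modes proportional to $\varpi^{\pm j}$ have frequencies $\omega_\pm>0$, analytic in $\sqrt\varepsilon$, with*
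$$\omega_+-\omega_-=3\varepsilon+O(\varepsilon^2),\qquad \omega_+\omega_-=3\varepsilon+O(\varepsilon^2).\tag{3}$$

*Proof.* At $\varepsilon=0$ the quadratic part is $-\frac12|p|^2+\|v\|_2^2$. Call a quadratic term off-diagonal if it contains unequal numbers of factors $v$ and $\bar v$. On such terms, the Poisson bracket with this form acts as $\pm i$ plus a nilpotent, or as $\pm2i$. It is therefore invertible.

Apply the implicit function theorem in the space of off-diagonal forms with kernels bounded by $Ce^{-|x|}$ in each site variable. It gives an $O(\varepsilon)$ generator, analytic in $\varepsilon$, whose time-one flow removes all off-diagonal terms. By uniqueness, this flow respects the symmetries. The diagonal blocks change by $O(\varepsilon^2)$.

Up to $O(\varepsilon^2)$, $Q$ is thus the form of the isolated contour:
$$Q=-\tfrac12|p|^2-\tfrac\varepsilon2\sum(q_{j+1}-q_j)^2+O\big(\varepsilon|p|^2+\varepsilon|p||q|+\varepsilon^2|q|^2\big).$$
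This is negative definite. Summing along a path to $M$ gives $|v(x)|^2\le|x|\langle v,-\Delta_Dv\rangle$. Hence $|\langle v,Bv\rangle|\lesssim\langle v,-\Delta_Dv\rangle$, and $h\ge1$.

On the isolated contour $\rho=1+(d+1)\varepsilon$. A perturbation proportional to $\varpi^je^{-i\Omega z}$ satisfies $(\Omega+\rho)(\rho+3\varepsilon-\Omega)=\rho^2$, that is, $\Omega^2-3\varepsilon\Omega-3\varepsilon\rho=0$. On the full lattice, the two coefficients of this quadratic change by analytic $O(\varepsilon^2)$ terms. Its roots are $\omega_+$ and $-\omega_-$. ∎

The linearized flow conserves the two definite forms separately, which proves part 1 of the Theorem.

In cases (b) and (c) we now restrict to the invariant subspace $\psi(T^3x)=\psi(x)$. Instability in this subspace implies instability. In all three cases only the modes $\omega=(\omega_+,\omega_-)$ remain. We choose their amplitudes $b=(b_+,b_-)$ so that
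$$Q=-\omega_+I_+-\omega_-I_-,\qquad I_j=|b_j|^2,\qquad i\dot b_j=-\partial K/\partial\bar b_j .$$

### B. The phonon band

The band is the spectrum of $h_0=1-\varepsilon\Delta$. It is $[1,1+9\varepsilon]$ on the hexagonal lattice and $[1,1+6\varepsilon]$ on the honeycomb lattice. The adjacency operator of the hexagonal lattice has symbol
$$\alpha(\xi)=8\cos\tfrac{\xi_1}2\cos\tfrac{\xi_2}2\cos\tfrac{\xi_1+\xi_2}2-2,$$
and that of the honeycomb lattice has eigenvalues $\pm\sqrt{\alpha+3}$.

The *thresholds* are the energies $1+\varepsilon E$ with $E\in\{0,8,9\}$ and $E\in\{0,2,3,4,6\}$, respectively. All other band energies are called *regular*. Since $\log|\alpha+2|$ has negative definite Hessian, a regular Fermi curve consists of closed curves with non-vanishing curvature. Each of them encloses $\xi=0$ or $\xi=\pm(2\pi/3,2\pi/3)$.

**Lemma 2.** *For all small $\varepsilon$ outside a countable set, the following holds.*

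**(G)** *The ratio $\omega_+/\omega_-$ is irrational. For $l\in\mathbb Z^2$ with $|l_+|+|l_-|\le4n$, the number $l\cdot\omega$ is neither a threshold nor an eigenvalue of $h$.*

*Proof.* The ratio is analytic and non-constant. Put $E_l=(l\cdot\omega-1)/\varepsilon$. Only $l\cdot\omega\in[1,1+10\varepsilon]$ matters. There, $d\omega_\pm/d\varepsilon=\omega_\pm/(2\varepsilon)+O(1)$ and $|l|=O(\varepsilon^{-1/2})$ give
$$dE_l/d\varepsilon=(1+o(1))/(2\varepsilon^2).\tag{4}$$
So thresholds are met only at isolated couplings.

The operator $(h-1)/\varepsilon$ has bounded derivative in $\varepsilon$. Suppose $f,f'$ are unit eigenvectors of it with eigenvalues $E_l$ at two nearby couplings $\varepsilon\ne\varepsilon'$. Then
$$|E_l(\varepsilon)-E_l(\varepsilon')|\,|\langle f,f'\rangle|\lesssim|\varepsilon-\varepsilon'|,$$
so $|\langle f,f'\rangle|\le\frac12$ by (4). Such a family of vectors in a separable space is countable. ∎

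Let $R(\lambda)=(h-\lambda)^{-1}$, and let $\mathcal O$ be the set of regular energies that are not eigenvalues of $h$. The next lemma is the standard limiting absorption principle (compare [15,16]), in the form we need.

**Lemma 3.** *The set $\mathcal O$ is open. For $f\in\mathcal S$ and $\lambda$ in a compact interval of $\mathcal O$, $(R(\lambda\pm i0)f)(x)$ is a finite sum of terms $e^{i\Phi(\lambda,x)}A(\lambda,x)$. Here $\Phi$ is real and independent of $f$, and*
$$|\partial_\lambda^j\Phi|\lesssim1+|x|,\qquad|\partial_\lambda\Phi|\gtrsim|x|\ \text{ for large }|x|,\qquad|\partial_\lambda^jA|\lesssim(1+|x|)^{-1/2}.$$
*Moreover $\operatorname{Im}\langle f,R(\lambda+i0)f\rangle\ge0$, and equality implies $R(\lambda+i0)f\in\mathcal S$.*

*Proof.* For the free resolvent $R_0$, use the energy and a coordinate along the Fermi curves in the Fourier integral. Stationary phase along the curves is nondegenerate. It gives terms of the stated form, with $\Phi=x\cdot\xi$ evaluated where the normal is parallel to $x$. Since $|\partial_\lambda\Phi|\asymp|x|$, the energy integral contributes only the residue at its pole, up to a rapidly decreasing error.

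Extend $h$ to $M$ by a constant outside the band, so that $h-h_0$ has an exponentially decaying kernel. Then $Rf=R_0g$, where $g$ solves the Fredholm equation $g+(h-h_0)R_0g=f$, and
$$\operatorname{Im}\langle f,Rf\rangle=\operatorname{Im}\langle g,R_0g\rangle\ge0 .$$
Equality means that the Bloch transform of $g$ vanishes on the Fermi curve, and then $R_0g\in\mathcal S$. Taking $f=0$ shows that a nontrivial kernel would produce an eigenfunction. So the Fredholm equation is invertible on $\mathcal O$, an open condition, and $g\in\mathcal S$ depends smoothly on $\lambda$. ∎

Assume (G). Choose $\chi_0,\chi\in C_c^\infty(\mathcal O)$ with $\chi=1$ near $\operatorname{supp}\chi_0$, and with $\chi_0=1$ near each of the frequencies $l\cdot\omega$ in (G) that lie in the band. Stone's formula and integration by parts give, for $f\in\mathcal S$ and every $N$,
$$|(e^{-i\tau h}\chi(h)f)(x)|\lesssim(1+|x|)^N(1+|\tau|)^{-N}.\tag{5}$$
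Smooth functions of $h$ preserve $\mathcal S$, because $e^{i\tau h}$ grows polynomially on weighted spaces.

### C. Normal form

We use a Birkhoff normal form with radiation, in the manner of [14]. Put $w=(b,\bar b,\nu)$, and give $\nu$ degree two. The monomial $b^\alpha\bar b^\beta\nu^l$ has *frequency* $(\alpha-\beta)\cdot\omega$. Let
$$\mathcal K=\{k\in\mathbb N_0^2:\ |k|=n,\ k\cdot\omega\text{ lies in the band}\}.$$

**Lemma 4.** *Under (G), an analytic canonical transformation tangent to the identity gives*
$$K=K(\phi)+Z(I,\nu)+\langle v,(h+V(w))v\rangle+2\operatorname{Re}\langle G(w),v\rangle-\tfrac12\|v\|_4^4+\mathcal R,\tag{6}$$
*where:*

- *$Z$ is a real polynomial, equal to $-\omega\cdot I$ plus terms of degree at least four.*
- *$V$ is a Hermitian polynomial with rapidly decreasing kernels, and $V(0)=0$.*
- *$G$ is a polynomial of degree less than $4n$ with coefficients in $\chi_0(h)\mathcal S$. All its monomials have frequency in the band and $|\alpha|\ge n$. Its part of degree $n$ is $G^{(n)}=\sum_{k\in\mathcal K}b^kG_k$.*
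- *$\mathcal R$ is localized. Its terms of order $0,1,2,3$ in $v$ have degree at least $4n+1,\ 4n,\ 2n-1,\ n-1$ in $w$, respectively.*

*Proof.* The time-one flow of a localized polynomial of degree at least three sends $v$ to $e^{i\sigma}(v+g)$. Here $\sigma\in\mathbb R$ and $g\in\ell^{6/5}\subset\ell^2$ are analytic functions of $(w,v)$, $v\in\ell^6$. It therefore changes $\nu$, $\langle v,hv\rangle$ and $\|v\|_4^4$ by functions that are analytic on $\ell^6$. The Lie series shows that their Taylor kernels decrease rapidly. Thus the structure (2) is preserved.

Consider a term with a monomial of frequency $\Omega$. The bracket with the quadratic part acts on its kernel, up to a factor $\pm i$, as $\Omega$ plus one copy of $h$ for each $v$, minus one copy for each $\bar v$. Proceeding by total degree from $3$ to $4n$, we can therefore remove the following terms and their conjugates:

- Terms without $v$ that have $\alpha\neq\beta$, by irrationality.
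- Terms with a single $\bar v$ and $\Omega$ outside the band. If $\Omega$ is in the band, we remove the part $1-\chi_0(h)$ of the coefficient.
- Terms of type $vv$ with $|\alpha|+|\beta|\le2n-2$, since then $|\Omega|<2$.
- Terms of type $vvv$ or $vv\bar v$ with $|\alpha|+|\beta|\le n-2$, since then $|\Omega|<1-\omega_+$ and $\omega_+\gg\varepsilon$.

We used $(n-1)\omega_+<1$ and $h\ge1$. The first of these inequalities also shows that a frequency in the band requires $|\alpha|\ge n$. ∎

The golden rule coefficients are
$$\Gamma_k=2\operatorname{Im}\langle G_k,R(k\cdot\omega+i0)G_k\rangle\ge0,\qquad k\in\mathcal K .$$
Section III shows that one of them is positive. Section IV shows that this implies instability.

## III. Resonance Results

### A. Reduction to three rotors

We look for formal solutions containing only positive frequencies. Replace $\psi$ and $\bar\psi$ by independent series $U=\sum U_k\zeta^k$ and $U^*=\sum U^*_k\zeta^k$, where $k\in\mathbb N_0^2$ and $\zeta_\pm\propto e^{-i\omega_\pm z}$. The equations are
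$$(1-k\cdot\omega-\varepsilon\Delta)U_k=[U^2U^*]_k,\qquad(1+k\cdot\omega-\varepsilon\Delta)U^*_k=[U^{*2}U]_k .\tag{7}$$
We take $(U_0,U_0^*)=(\phi,\bar\phi)$, and the two internal eigenvectors at degree one. For $|k|\ge2$ and $k\cdot\omega<1$, Lemma 1 shows that (7) has a unique $\ell^2$ solution, because $2\omega_->\omega_+$.

*If $\Gamma_k=0$, then (7) has an $\ell^2$ solution up to and including the index $k$.* Indeed, work modulo the monomials that do not divide $\zeta^k$. The equations generated by (6) are then solved by
$$b=\zeta,\qquad v=-\zeta^kR(k\cdot\omega+i0)G_k,\qquad \bar b=\bar v=\nu=0 .$$
By Lemma 3, the coefficient of $v$ lies in $\mathcal S$. Undo the changes of variables, and recover $\theta$ by termwise integration, which is possible because all frequencies are positive. After rescaling $\zeta_\pm$, this is the required solution.

Next we let $\varepsilon\to0$ at fixed $k$. Put $\mu=\sqrt{3\varepsilon}$, and write on $M$
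$$U(x_j)=\varpi^j\sqrt{1+\mu r_j}\,e^{y_j},\qquad U^*(x_j)=\varpi^{-j}\sqrt{1+\mu r_j}\,e^{-y_j}.$$
Normalize the eigenvectors so that the linear part of $y_j$ is $\varpi^j\zeta_++\varpi^{-j}\zeta_-$. Let $D=\zeta_+\partial_{\zeta_+}+\zeta_-\partial_{\zeta_-}$. Then (7) reads
$$Dy_j=-r_j+O(\mu),\qquad Dr_j=\tfrac13(U\Delta U^*-U^*\Delta U)(x_j)+O(\mu)$$
on $M$, and $U-U^2U^*=O(\mu)$, $U^*-U^{*2}U=O(\mu)$ off $M$. All terms are analytic in $\mu$.

At $\mu=0$ the field off $M$ vanishes, and
$$D^2y_j=\tfrac13\sum_\pm\Big(\frac{u_{j\pm1}}{u_j}-\frac{u_j}{u_{j\pm1}}\Big),\qquad u_j=\varpi^je^{y_j},\quad j\in\mathbb Z/3 .\tag{8}$$
At degree $m\ge2$, the linear system for the new coefficients is triangular at $\mu=0$. It is the identity off $M$, and has determinant $m^2$ or $m^2-1$ in each Fourier mode on $M$. At degree one, the eigenvalues are simple in each Fourier mode. Hence every coefficient is analytic at $\mu=0$.

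By uniqueness, $y_j(\zeta_+,\zeta_-)=y_0(\varpi^j\zeta_+,\varpi^{-j}\zeta_-)$ in (8). Therefore
$$\lim_{\varepsilon\to0}U_k(x_j)=\varpi^{j(1+k_+-k_-)}c_k,\qquad\text{where }e^{y_0}=\sum c_k\zeta^k .\tag{9}$$
The rational numbers $c_k$ are the same in all three cases. Some of them vanish, for instance $c_{(0,2)}$.

**Lemma 5.** *If $k_-\not\equiv2\pmod3$, then $c_k\ne0$.*

*Proof.* Summing (8) over $j$ gives $\sum y_j=0$. Hence $y_0=f+g$, where $f$ and $g$ contain the monomials with $k_+-k_-\equiv1$ and $-1\pmod3$, respectively. Put $\beta=g-f$, so that $y_2-y_1=i\sqrt3\,\beta$. Let $\Pi$ delete the monomials with $k_+\equiv k_-\pmod3$.

Equation (8) says that $3D^2y_j=S_j-S_{j-1}$, where $S_j=u_{j+1}/u_j-u_j/u_{j+1}$. Thus $D^2(y_2-y_1)=-\Pi S_1$, with $S_1=2i\sin(2\pi/3+\sqrt3\beta)$. That is,
$$D^2\beta=\Pi\Big[\frac{\sin\sqrt3\beta}{\sqrt3}-\cos\sqrt3\beta\Big]=\beta+\Pi\sum_{j\ge2}\pm\frac{3^{\lfloor j/2\rfloor}}{j!}\beta^j .\tag{10}$$
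The quadratic coefficient is $3/2$, which gives
$$y_0=\zeta_++\zeta_-+\tfrac12\zeta_+^2-\tfrac12\zeta_-^2+\text{terms of degree}\ge3 .\tag{11}$$

*Denominators.* Let $\operatorname{val}$ be the 3-adic valuation, and $s(j)$ the sum of the ternary digits of $j$. By Legendre's formula, the $j$th coefficient in (10) has valuation $s(j)/2$ for even $j$ and $(s(j)-1)/2$ for odd $j$. This is at least $1$ unless $j$ is a power of $3$. In that case $\Pi$ deletes $f^j$ and $g^j$ from $(g-f)^j$, and the other binomial coefficients are divisible by $3$. Hence
$$(D^2-1)\beta=3\,\mathcal Q(f,g),\tag{12}$$
where $\mathcal Q$ is a power series of order at least two with 3-integral coefficients.

Define
$$\Lambda(m)=\sum_{q=9,27,81,\dots}T_q(m-1),\qquad T_q(t)=\lfloor t/q\rfloor+\lfloor(t+2)/q\rfloor .$$
Here $T_q(m-1)$ counts the integers in $[2,m]$ that are congruent to $\pm1$ modulo $q$. Thus $\Lambda(m)-\Lambda(m-1)\ge\operatorname{val}(m^2-1)-1$.

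Also $T_q(t)=2\lfloor t/q\rfloor$, plus $1$ if $t\equiv-1$ or $-2\pmod q$. This shows that $T_q$ is superadditive and that $T_q(t)\le2t/q$. It follows that $\Lambda(m)\le(m-1)/3$, and that $\sum\Lambda(m_i)\le\Lambda(m-1)$ whenever $m$ is a sum of two or more positive integers $m_i$. Induction in (12) now gives
$$\operatorname{val}\beta_k\ge-\Lambda(|k|).$$
For $|k|=3$, (12) gives $\operatorname{val}\beta_k\ge1$.

*Comparison with $k!=k_+!\,k_-!$.* If $\beta_k\neq0$, then $k_+\not\equiv k_-\pmod 3$. With $m=|k|$, this implies
$$\operatorname{val}k!\ge(m-3)/3+\lfloor k_+/9\rfloor+\lfloor k_-/9\rfloor .$$
For $m$ in the ranges $4$–$7$, $8$–$9$ and $10$–$16$, $\Lambda(m)$ equals $0$, $1$ and $2$, while $\operatorname{val}k!$ is at least $1$, $2$ and $3$. For $m\ge17$ we have $\operatorname{val}k!\ge m/3>\Lambda(m)$. Therefore $k!\beta_k\equiv0\pmod3$ for all $|k|\ge3$.

*Exponentiation.* The Hurwitz series $\sum a_k\zeta^k/k!$ with 3-integral $a_k$ form a ring. It contains $H^j/j!$ for each of its elements $H$ without constant term, so $e^{3H}\equiv1$ modulo $3$. By (11),
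$$k!\,c_k\equiv A_{k_+}B_{k_-}\pmod3,$$
where $e^{t+t^2/2}=\sum A_jt^j/j!$ and $e^{t-t^2/2}=\sum B_jt^j/j!$.

The recursions are $A_{j+1}=A_j+jA_{j-1}$ and $B_{j+1}=B_j-jB_{j-1}$. Modulo $3$, the sequence $A$ repeats $1,1,2$ and the sequence $B$ repeats $1,1,0$. ∎

### B. Continuation in the coupling

The limit (9) is taken at fixed $k$, far from the couplings at which $k$ is resonant. We connect the two regimes by continuing along the complex Fermi curve, a device familiar from Rellich-type theorems [16].

**Lemma 6.** *There is $\varepsilon_0>0$, independent of $k$, with the following property. If $c_k\ne0$, then only countably many $\varepsilon<\varepsilon_0$ satisfy (G), $k\in\mathcal K$ and $\Gamma_k=0$.*

*Proof.* Suppose not. Then these couplings accumulate at one of them, $\varepsilon_*$.

*Continuation of the coefficients.* On $(0,\varepsilon_*]$, every lower index $k'$ satisfies $k'\cdot\omega\le(|k|-1)\omega_+<1$. So the lower coefficients are analytic near this interval.

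Take a path from $\varepsilon_*$ to small positive $\varepsilon$ that runs just above the real axis. By (4), $E_k=(k\cdot\omega-1)/\varepsilon$ stays off the spectrum of $-\Delta$ after the initial point. The free resolvent, as a map from $e^{-|x|}\ell^2$ to $e^{|x|}\ell^2$, continues analytically across regular energies, as one sees by shifting the contour in its Fourier integral.

Write (7) as a Lippmann–Schwinger equation. It is uniquely solvable at the small end of the path. By the analytic Fredholm theorem, $(U_k,U_k^*)$ continues meromorphically along the path and to a neighborhood of $\varepsilon_*$. Away from the poles, it agrees with any $\ell^2$ solution.

*Decay.* Fix a large absolute constant $L$, and consider sequences that are $O((L|\varepsilon|)^{|x|})$. On this space $\varepsilon\Delta$ has norm below $1/4$, so $\kappa-\varepsilon\Delta$ is invertible for $|\kappa|\ge1/3$. Induction in (7) shows that the space contains every $U^*_{k'}$, and every $U_{k'}$ with $\operatorname{Re}k'\cdot\omega\le2/3$.

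Each term of $N_k=[U^2U^*]_k$ contains two such factors. Hence
$$|N_k(x)|\lesssim(L|\varepsilon|)^{2|x|}e^{|x|}.\tag{13}$$
The constant may depend on $k$. It is locally uniform away from the poles and, by Section III A, uniform as $\varepsilon\to0$.

*A test function.* Slice the lattice into parallel rows, so that neighbors lie in the same or in adjacent rows. On the honeycomb lattice, successive rows belong to alternate sublattices. Let $\Psi$ be a Bloch solution of $-\Delta\Psi=E_k\Psi$, with multiplier $t=e^{i\xi_2}$ along the rows and multiplier $s$ across them. Then
$$t+t^{-1}+(1+t)s+(1+t^{-1})s^{-1}=6-E_k\quad\text{or}\quad(3-E_k)^2-3,$$
according to the lattice.

Start from a point of the real Fermi curve at $\varepsilon_*$ where $s$ is a simple root and $|\xi_2|\le3\pi/4$. Such points fill an arc, so we may also avoid finitely many values of $t$. Keep $t$ fixed, and continue $\Psi$ along the path, which we choose to avoid the finitely many branch points. Then $\Psi$ grows at most like $(C/|\varepsilon|)^{|x|}$, with $C$ an absolute constant. By (13),
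$$\Sigma(\varepsilon)=\sum_x\Psi(x)N_k(x)$$
converges and is meromorphic, provided $\varepsilon_0$ is small.

At the couplings accumulating at $\varepsilon_*$, we have $\varepsilon(-\Delta-E_k)U_k=N_k$ with $U_k\in\ell^2$. So the Bloch transform of $N_k$ vanishes on the Fermi curve, and $\Sigma=0$ there. It follows that $\Sigma\equiv0$.

*The limit $\varepsilon\to0$.* Now $E_k\sim-1/\varepsilon$. From each row to the next, $|\Psi|$ always increases, or always decreases, by a factor of order $1/\varepsilon$. Normalize $\Psi$ on the extreme row of $M$ where it is largest.

The other rows of $M$ contribute $O(\varepsilon)$ to $\Sigma$. By (13), so do the sites off $M$. On $M$ we have $N_k=U_k+o(1)$. By (9), the limit of $\Sigma$ is $c_k$ times a nonzero Laurent polynomial in $t$ with at most two terms. We chose $t$ away from the zeros of the two possible polynomials, so $c_k=0$. This is a contradiction. ∎

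### C. Hexagonal geometry

It remains to find $k\in\mathcal K$ with $k_-\not\equiv2\pmod3$. If $n\omega_+$ lies in the band, take $k=(n,0)$. Otherwise $n\omega_+$ lies above the band. By (3),
$$n\le\frac1{\omega_+}+1=\frac1{\omega_-}+O(\varepsilon),\qquad\text{so}\qquad n\omega_-\le1+O(\varepsilon^{3/2}).$$
The frequencies $k\cdot\omega$ with $|k|=n$ form an arithmetic progression from $n\omega_-$ to $n\omega_+$, with step $3\varepsilon+O(\varepsilon^2)$. Its first term above $1$ is at most $1+3\varepsilon+O(\varepsilon^2)$. The next term is at most $1+6\varepsilon+O(\varepsilon^2)$.

Both terms lie in the band $[1,1+9\varepsilon]$. Their values of $k_-$ are consecutive, so one of them satisfies the hypothesis of Lemma 5. By Lemmas 2 and 6, all small $\varepsilon$ outside a countable set satisfy (G) and $\Gamma_k>0$ for some $k\in\mathcal K$.

### D. Honeycomb geometry

Here the band is $[1,1+6\varepsilon]$. The same two terms lie in it unless the first is $1+3\varepsilon+O(\varepsilon^2)$, that is, unless $E_k=3+O(\varepsilon)$ for some $k$ with $|k|=n$.

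Consider couplings in $[\varepsilon/2,\varepsilon]$. By (4), each $k$ excludes an interval of length $O(\varepsilon^3)$, and only $O(\varepsilon^{-1})$ indices $k$ are involved. Summing over dyadic intervals shows that the excluded couplings in $(0,\varepsilon)$ have measure $O(\varepsilon^2)$.

We let $\mathcal E$ consist of these couplings and those excluded by Lemmas 2 and 6. Part 2 of the Theorem then holds in all three cases.

## IV. Dynamical Evolution Results

Fix $\varepsilon\notin\mathcal E$. Constants may now depend on $\varepsilon$, but not on the amplitudes $a_0$ and $\delta$ introduced below.

The difficulty is that radiation accumulates over a distance $a^{-(2n-2)}$ when the internal amplitude is $a$. Its $\ell^2$ norm becomes comparable to $a$, which is too large to control the cubic term directly. We will show that its $\ell^6$ norm stays of order $a^n$.

### A. Radiation from a slowly chirped source

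**Lemma 7.** *There is $\kappa>0$ with the following property. Let $g\in\mathcal S$. Suppose that $f$ and a real function $\Omega$ satisfy, on $s_0\le s<z$,*
$$|f|\le C_f,\qquad|if'-\Omega f|\le\frac{C_f}{z-s},\qquad|\Omega'|\le\frac\kappa{z-s}.$$
*Then $\big\|\int_{s_0}^ze^{-i(z-s)h}\chi(h)g\,f(s)\,ds\big\|_6\lesssim C_f$, uniformly in $s_0$ and $z$.*

*Proof.* Fix $x$, and put $\varrho=1+|x|$ and $\tau=z-s$. Bounded $\varrho$ is covered by (5). By Lemma 3, it suffices to treat a kernel
$$k(\tau)=\int e^{i(\Phi-\tau\lambda)}A\chi\,d\lambda .$$
Outside a range $c\varrho\le\tau\le C\varrho$, this kernel is $O((\varrho+\tau)^{-N})$ by non-stationary phase. On that range $\Omega$ has Lipschitz constant $O(\kappa/\varrho)$. We extend $\Omega$ from there to the whole line with the same constant.

Take a smooth partition of unity in $\lambda$, with centers $\lambda_j$ spaced by $\varrho^{-1/2}$, and put $\tau_j=\partial_\lambda\Phi(\lambda_j,x)$. Then $k=\sum e^{-i\tau\lambda_j}k_j$, where
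$$|k_j|+\sqrt\varrho\,|k_j'|\lesssim\varrho^{-1}\big(1+|\tau-\tau_j|/\sqrt\varrho\big)^{-3}.$$
So the $j$th contribution is $O(C_f\varrho^{-1/2})$.

Let $d_j=\Omega(z-\tau_j)-\lambda_j$. On the range in question,
$$(\partial_\tau-id_j)\big[f(z-\tau)e^{-i\tau\lambda_j}\big]=O\big(C_f(1+|\tau-\tau_j|)/\varrho\big).$$
One integration by parts therefore also bounds the $j$th contribution by $O(C_f/(\varrho|d_j|))$.

Since $|\tau_j-\tau_l|\lesssim\varrho|\lambda_j-\lambda_l|$, a small $\kappa$ ensures that $|d_j-d_l|\ge\frac12|\lambda_j-\lambda_l|$. Summing over $j$ gives the pointwise bound $C_f\varrho^{-1/2}\log(1+\varrho)$, up to a constant. This function belongs to $\ell^6$ in two dimensions. ∎

### B. The approximate radiation field

The equations generated by (6) are $i\dot b_j=-\partial_{\bar b_j}K$ and
$$i\dot v=(h+V+\dot\vartheta)v+G-|v|^2v+\partial_{\bar v}\mathcal R,\qquad\dot\vartheta:=\partial_\nu K .\tag{14}$$
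To leading order, we expect $v$ to be locally equal to
$$Y_0(b)=-\sum_{k\in\mathcal K}b^kR(k\cdot\omega+i0)G_k .$$
This suggests the polynomial *model system*
$$i\dot b_j=-\frac{\partial Z}{\partial I_j}b_j-\sum_{k\in\mathcal K}k_j\bar b^{\,k-e_j}\langle G_k,Y_0\rangle,\qquad\dot\nu=2\operatorname{Im}\langle Y_0,G^{(n)}\rangle,\qquad\dot\vartheta=\frac{\partial Z}{\partial\nu},\tag{15}$$
where $e_\pm$ are the unit multi-indices.

Let $m$ be the vector with entries $m_\gamma=e^{i\vartheta}w^\gamma$, where $w^\gamma$ runs over all monomials of degrees $n$ through $4n$. Along (15), $i\dot m=\mathsf Lm$ up to terms of degree above $4n$. The constant matrix $\mathsf L$ is triangular with respect to degree, and its diagonal entries are the frequencies of the monomials.

For a tuple $f=(f_\gamma)$ in $\mathcal S$, write $f\cdot m=\sum f_\gamma m_\gamma$, and define
$$Y^{\rm nr}=(\mathsf L^T-h)^{-1}(1-\chi(h))f,\qquad Y=Y^{\rm nr}-i\int_0^\infty e^{-i\tau h}\chi(h)e^{i\tau\mathsf L^T}f\,d\tau .$$
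By (G) and (5), the entries of $Y^{\rm nr}$ lie in $\mathcal S$ and those of $Y$ grow at most polynomially. Entries of a given degree depend only on entries of $f$ of the same or lower degree. Since $V(0)=0$, we can therefore choose $f$ recursively so that
$$f\cdot m=e^{i\vartheta}G+V\,(Y\cdot m)\quad\text{up to terms of degree above }4n .\tag{16}$$
In degree $n$ we have $f\cdot m=e^{i\vartheta}G^{(n)}$, $Y\cdot m=e^{i\vartheta}Y_0$ and $Y^{\rm nr}=0$. The last identity holds because $\chi\chi_0=\chi_0$.

Let $0<a_0\ll\delta\ll1$. Prescribe $b_\pm(0)=a_0/\sqrt2$, $\vartheta(0)=0$ and $\nu(0)\in[0,a_0^2]$. Define $w$ and $\vartheta$ on $[-1/a_0,0]$ by solving (15) backward. On this interval $|b|\asymp a_0$ and $|\nu|\lesssim a_0^2$. For $z\ge0$, $w$ and $\vartheta$ will be those of the true solution. Set
$$W(z)=Y^{\rm nr}\cdot m(z)-i\int_{-1/a_0}^ze^{-i(z-s)h}\chi(h)\,f\cdot m(s)\,ds .$$
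Then $\|W(0)\|_2\lesssim a_0^{n-1}$. By the intermediate value theorem, we can choose $\nu(0)=\|W(0)\|_2^2$. We take $v(0)=W(0)$, so that $\operatorname{dist}(u(0))\asymp a_0$.

### C. Proof of instability

Let $a(z)=\max_{0\le s\le z}|b(s)|$ for $z\ge0$, and $a=a_0$ for $z<0$. Conservation of $K$, together with $h\ge1$, gives $\nu\lesssim a^2$ as long as $a\le\delta$.

Let $\|g\|_-=\sup_x(1+|x|)^{-N}|g(x)|$, where $N$ is large in terms of $n$. We claim that, as long as $a\le\delta$,
$$\|v\|_6\le a^{n-1/10},\qquad\|v-Y_0(b)\|_-\le a^{n+1/2},\qquad\int_0^za^{2n+1/2}\,ds\le a^{9/4}.\tag{17}$$
We assume (17) on an interval $[0,z]$ and improve all three bounds. The estimates at $z=0$ use only the backward solution, so they also start this continuity argument.

*Step 1: consequences of (17).* The second bound gives $\|v\|_-\lesssim a^n$. Lemma 4 and the inclusion $\ell^{6/5}\subset\ell^2$ give
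$$\big\|\partial_{\bar v}\mathcal R-|v|^2v\big\|_2\lesssim a^{4n}+a^{2n-1}\|v\|_6+a^{n-1}\|v\|_6^2+\|v\|_6^3\lesssim a^{3n-6/5}.\tag{18}$$
Likewise, the true solution satisfies the three equations (15) with errors
$$O(a^{2n-1/2}),\qquad O(a^{2n+1/2}),\qquad O(a^{2n}),\tag{19}$$
respectively. For the equation for $\nu$, note that $|v|^2v$ and the Hermitian terms in (14) do not change $\|v\|_2$.

Hence $e:=i\dot m-\mathsf Lm$ is $O(a^{3n-3/2})$. Its entries of degree above $n$ are $O(a^{3n-1/2})$.

*Step 2: growth of the internal modes.* By (15) and (19),
$$\dot I_j=2\sum_{k,l\in\mathcal K}k_j\operatorname{Im}\big[\bar b^kb^l\langle G_k,R(l\cdot\omega+i0)G_l\rangle\big]+O(a^{2n+1/2}).$$
For $k\ne l$, the monomial $\bar b^kb^l$ has nonzero frequency. It is thus a constant multiple of its own derivative, up to $O(a^{2n+2})$. Integrating, we obtain
$$I_j=\tfrac12a_0^2+\sum_kk_jJ_k+O(a^{9/4}),\qquad J_k(z)=\Gamma_k\int_0^z|b^k|^2\,ds .\tag{20}$$
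The function $J=a_0^2+n\sum J_k$ is nondecreasing, and (20) gives $a^2\asymp|b|^2\asymp J$.

Among the indices with $\Gamma_k>0$, which exist by Section III, choose one with the largest $J_k(z)$. For this $k$, (20) gives $I_j\gtrsim J$ whenever $k_j>0$. Hence $|b^k|^2\gtrsim J^n$, and
$$\dot J\asymp J^n .\tag{21}$$
It follows that
$$\int_0^za^p\,ds\lesssim a(z)^{p-2n+2}\quad(p>2n-2),\qquad a(s)^{2n-2}\lesssim\frac1{z-s}\quad(-1/a_0\le s<z).\tag{22}$$
Taking $p=2n+\frac12$ improves the third bound in (17).

*Step 3: estimates for $W$.* For $w^\gamma=b^\alpha\bar b^\beta\nu^l$, put $\Omega_\gamma=-(\alpha-\beta)\cdot\partial_IZ-\partial_\nu Z$. By (15) and (19),
$$|m_\gamma|\lesssim a^n,\qquad|i\dot m_\gamma-\Omega_\gamma m_\gamma|\lesssim a^{3n-2},\qquad|\dot\Omega_\gamma|\lesssim a^{2n}.$$
By (22), the last quantity is $O(\delta^2/(z-s))$ at the point $s$. So Lemma 7 applies for small $\delta$, with $C_f\lesssim a(z)^n$, and yields
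$$\|W\|_6\lesssim a^n .\tag{23}$$

The matrix $e^{i\tau\mathsf L}$ grows polynomially in $\tau$. Thus $m(z-\tau)-e^{i\tau\mathsf L}m(z)$ is bounded by $a(z)^{3n-3/2}$ times a polynomial in $\tau$. We insert this in the definition of $W$ and use (5). The missing tail $\tau>z+1/a_0$ contributes $O(a^{4n})$ if $N$ is large. Therefore
$$\|W-Y\cdot m\|_-\lesssim a^{3n-3/2}.\tag{24}$$

*Step 4: the remainder.* By construction, $i\dot W=hW+f\cdot m+Y^{\rm nr}\cdot e$. By (14) and (16), the remainder $r=e^{i\vartheta}v-W$ satisfies $r(0)=0$ and
$$i\dot r=(h+V)r+V(W-Y\cdot m)-Y^{\rm nr}\cdot e+e^{i\vartheta}\big(\partial_{\bar v}\mathcal R-|v|^2v\big)+O_{\ell^2}(a^{4n+1}).$$
The second term is $O(a^{3n-1/2})$ in $\ell^2$, by (24) and $V=O(a)$. So is the third, because $Y^{\rm nr}$ has no entries of degree $n$. The fourth is bounded by (18). Since $h+V$ is Hermitian, (22) gives
$$\|r\|_2\lesssim\int_0^za^{3n-6/5}\,ds\lesssim a^{n+4/5}.$$
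Together with (23) and (24), this yields
$$\|v\|_6\lesssim a^n,\qquad\|v-Y_0(b)\|_-\lesssim a^{n+4/5}.$$
For small $\delta$, these improve the first two bounds in (17).

Thus (17) and (21) hold until $a=\delta$. On this interval, $\operatorname{dist}(u)\asymp|b|+\|v\|_2\asymp\sqrt J$. Let $\delta_0$ be a small multiple of $\delta$. By (21), $\operatorname{dist}(u)$ first reaches $\delta_0$ at $z\asymp a_0^{-2(n-1)}$. Since $\eta\asymp a_0$ can be taken arbitrarily small while $\delta_0$ stays fixed, the Theorem is proved. ∎

## V. Conclusions

The three nearest-neighbor vortices identified as stable in [1] are linearly stable but orbitally unstable near the anti-continuum limit, apart from a thin set of couplings. Two features produce the instability. The circulation splits a pair of internal frequencies by just enough for their combination tones to cover the gaps between successive harmonics. The threefold symmetry then gives a congruence that prevents two neighboring tones from both decoupling from the phonons.

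The growth is very slow. For the solutions constructed here, the escape distance is of order $\eta^{-2(n-1)}$, and the exponent diverges like $2/\sqrt{3\varepsilon}$. The result is therefore compatible with the robustness of these vortices over finite propagation distances.

Several questions remain open. The constant $\varepsilon_0$ is not explicit, and we do not know whether any coupling in $\mathcal E$ gives a stable vortex. On the honeycomb lattice, the exceptional set would be countable if $c_k\neq0$ for all large $|k|$. We have not treated the alternating hexapole or the next-nearest-neighbor honeycomb vortex of [1], whose resonances are arranged differently. It would also be interesting to follow the solutions beyond $\delta_0$ and compare them with the breathing states reported there.
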